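\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{The exponent two for the M\"obius function\\ of a semimodular lattice}
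\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We bound the M\"obius number of a semimodular lattice of rank $r$ with $n$ elements by $(e/2)^r n^2$, and also by $n^{2.13}$. For $r=o(\log n)$, the first bound gives the optimal exponent $2$ expected in a problem of Lov\'asz and Stanley. Both bounds come from an estimate for the entropy of a random flat of a matroid. We also prove the exact bound $n^2$ for supersolvable geometric lattices. For arbitrary lattices the problem remains open.
\end{abstract}

\section{Introduction}

The subspaces of $\F_q^r$ form a lattice with between $q^{\lfloor r^2/4\rfloor}$ and $4(r+1)q^{r^2/4}$ elements, and its M\"obius number is $\pm q^{r(r-1)/2}$. For large $r$, the M\"obius number is therefore almost the square of the size. We show that no semimodular lattice does much better.

\begin{theorem}[Almost quadratic bound]\label{thm:main}
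Let $L$ be a semimodular lattice of rank $r$ with $n$ elements. Then
\begin{equation}\label{eq:main1}
  |\mu(\hat0,\hat1)|\le \Big(\frac e2\Big)^{r} n^2
\end{equation}
and
\begin{equation}\label{eq:main2}
  \sum_{x\in L}|\mu(\hat0,x)|\le n^{\gamma},\qquad \gamma=\Big(\frac{12}{7}\Big)^{7/5}<2.13 .
\end{equation}
\end{theorem}

Here $\mu$ is the M\"obius function of $L$ and $e/2=1.359\ldots$ is half of Euler's number. Semimodular means upper semimodular. By duality, the two resulting bounds for $|\mu(\hat0,\hat1)|$ hold for lower semimodular lattices as well. The main examples are the lattices of flats of matroids. For the intersection lattice of a central hyperplane arrangement, the sum in \eqref{eq:main2} is the number of regions in the real case \cite{Zas} and the total Betti number of the complement in the complex case \cite{OS}.

The question of how large the M\"obius number of a lattice with $n$ elements can be is recorded by Stanley \cite[Exercise 3.96]{EC1}. He attributes it to Lov\'asz and suggests that $2$ is the right exponent. Size and M\"obius number are both multiplicative in direct products, so this suggestion is equivalent to the following statement.

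\begin{conjecture}[Quadratic bound]\label{conj}
Every lattice with $n$ elements satisfies $|\mu(\hat0,\hat1)|\le n^2$.
\end{conjecture}

Ziegler \cite{Zie} gave a subexponential bound. The short inclusion--exclusion formulas of Goaoc, Matou\v{s}ek, Pat\'ak, Safernov\'a and Tancer \cite{GMPST} yield the bound $n^{O(\log^2 n)}$. We know of no published polynomial bound, even for geometric lattices.

Together with the subspace lattices, \eqref{eq:main1} determines the exponent for all semimodular lattices whose size is superexponential in the rank.

\begin{corollary}
Along any sequence of semimodular lattices with $n\to\infty$ and $r=o(\log n)$, we have $|\mu(\hat0,\hat1)|\le n^{2+o(1)}$. The exponent $2$ cannot be lowered.
\end{corollary}

For a class which includes the subspace lattices, we can remove the factor $(e/2)^r$ altogether.

\begin{theorem}\label{thm:super}
Conjecture~\ref{conj} holds for supersolvable geometric lattices.
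\end{theorem}

\begin{remark}
We do not prove Conjecture~\ref{conj} for all semimodular lattices. In this class, Theorem~\ref{thm:main} places the optimal uniform exponent between $2$ and $2.13$. It also shows that lattices with $|\mu(\hat0,\hat1)|\ge n^{2+\delta}$, $\delta>0$, can only exist in the range $n\le (e/2)^{r/\delta}$. The gap is caused by a single error term, see Remark~\ref{rem:loss}. We obtain no bound on $\mu(\hat0,\hat1)$ for arbitrary lattices.
\end{remark}

\begin{remark}
The proof interpolates between $n$ and $\sum_x|\mu(\hat0,x)|$ by the sums $\sum_x|\mu(\hat0,x)|^{\epsilon}$, $0\le\epsilon\le1$, and bounds their growth in $\epsilon$ by an entropy inequality. Differentiating in the exponent in this way is the device by which Gross \cite{Gro} passes from logarithmic Sobolev inequalities to hypercontractivity. Revealing a random set one element at a time is standard in entropy proofs. The matroid input consists of Weisner's theorem and a comparison of M\"obius numbers of minors, of the kind studied by Greene \cite{Gre}. The new steps are Propositions~\ref{prop:gain} and~\ref{prop:entropy}.
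\end{remark}

\section{Dropping an element from a random nbc basis}

Given a flat, one of its no-broken-circuit bases and an element of that basis, we construct a random hyperplane of the flat which avoids the element. The goal of this section is to show that the M\"obius number decreases substantially when we pass to this hyperplane.

\subsection{Preliminaries}

All lattices and matroids are finite, and all logarithms are natural. We write $\Ent$ for Shannon entropy, $I$ for mutual information and
\[
  h(t)=-t\log t-(1-t)\log(1-t)
\]
for the binary entropy function. For the chain rule and other basic properties, see \cite[Chapter 2]{CT}.

Let us first reduce to matroids. The atoms of a semimodular lattice $L$ form a simple matroid $M$ with rank function $S\mapsto\rk(\bigvee S)$. Its flats correspond to the elements of $L$ which are joins of atoms. By the crosscut theorem \cite[Corollary 3.9.4]{EC1},
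\[
  \mu(\hat0,x)=\sum_{S\colon \bigvee S=x}(-1)^{|S|},
\]
where $S$ runs through sets of atoms. Hence $\mu(\hat0,x)$ vanishes unless $x$ is a join of atoms, and in that case it can be computed in the lattice of flats of $M$. This lattice has at most $n$ elements and rank at most $r$. It therefore suffices to prove Theorem~\ref{thm:main} for lattices of flats.

From now on, $M$ is a simple matroid on $[N]=\{1,\dots,N\}$ with closure operator $\cl$. For any loopless matroid $M'$, we denote by $m(M')\ge1$ the absolute value of the M\"obius number of its lattice of flats. For a flat $F$ we abbreviate $m(M'|F)$ to $m(F)$. A \emph{hyperplane of $F$} is a flat covered by $F$.

\begin{definition}
A set $B=\{b_1>b_2>\dots>b_k\}$ is an \emph{nbc set} if
\[
  b_i=\min\cl\{b_1,\dots,b_i\}\qquad\text{for } i=1,\dots,k.
\]
We call it an \emph{nbc basis} of the flat $\cl(B)$.
\end{definition}

These are the sets which contain no broken circuit. In particular, they are independent. For every loopless matroid and every order on its ground set, a flat $F$ has exactly $m(F)$ nbc bases \cite{Rot,Bjo}.

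\begin{lemma}\label{lem:basic}
Let $p$ be an element of a loopless matroid $M'$.
\begin{enumerate}
\item We have $m(M')=\sum_H m(H)$, where $H$ runs through the hyperplanes of $M'$ not containing $p$.
\item If no other element is parallel to $p$, then each such $H$ satisfies $m(H)\le m(M'/p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Weisner's theorem combined with the sign alternation of the M\"obius function \cite[Corollary 3.9.3, Proposition 3.10.1]{EC1}.

In (b), the matroid $M'/p$ is loopless and spanned by $H$. Moreover $(M'/p)|H=M'|H$, because $p\notin\cl(H)$. Order the ground set so that the elements of $H$ come first. Then every nbc basis of $M'|H$ is an nbc basis of $M'/p$.
\end{proof}

\subsection{Counting completions}

We will reveal nbc sets from the largest element downwards. Let $0\le p\le N$, and let $G\subset F$ be flats of $M$ such that all elements of $G$ are larger than $p$. Choose an nbc basis $A$ of $G$ and set
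\[
  c_p(G,F):=\#\{B'\subset[p] : A\cup B'\text{ is an nbc basis of }F\}.
\]
The nbc condition for the elements of $B'$ says precisely that $B'$ is an nbc set of the loopless minor $(M/G)|[p]$. Hence $c_p(G,F)$ does not depend on $A$, and
\begin{equation}\label{eq:completions}
  c_p(G,F)=
  \begin{cases}
    m\big((M/G)|(F\cap[p])\big) & \text{if } G\cup(F\cap[p]) \text{ spans } F,\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
For $p\in F$, we denote by $\HH(G,p,F)$ the set of hyperplanes of $F$ which contain $G$ but not $p$.

\begin{lemma}\label{lem:completions}
Let $G$, $F$ and $p$ be as above with $p\in F$, and put $K=\cl(G\cup\{p\})$.
\begin{enumerate}
\item We have $c_p(G,F)=\sum_{H\in\HH(G,p,F)}c_p(G,H)$.
\item If $p=\min K$, then $c_p(G,H)\le c_{p-1}(K,F)$ for all $H\in\HH(G,p,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G\cup(H\cap[p])$ spans some $H\in\HH(G,p,F)$, then adding $p$ gives a spanning set of $F$. So if $c_p(G,F)=0$, all the numbers $c_p(G,H)$ vanish and both claims hold.

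Otherwise, consider $M'=(M/G)|(F\cap[p])$. Its hyperplanes avoiding $p$ are exactly the sets $H\cap[p]$ with $H\in\HH(G,p,F)$ and $c_p(G,H)>0$. Now (a) follows from \eqref{eq:completions} and Lemma~\ref{lem:basic}\,(a). If $p=\min K$, no other element of $M'$ is parallel to $p$, and $M'/p=(M/K)|(F\cap[p-1])$. So (b) follows from Lemma~\ref{lem:basic}\,(b).
\end{proof}

\subsection{The gain of an element}

\begin{definition}\label{def:gain}
Let $B$ be an nbc basis of $F$, let $p\in B$ and put $G=\cl\{b\in B: b>p\}$. By Lemma~\ref{lem:completions}\,(a),
\[
  \pi(H):=\frac{c_p(G,H)}{c_p(G,F)}
\]
is a probability distribution on $\HH(G,p,F)$. The \emph{gain} of $p$ in $B$ is
\[
  \Delta(B,p):=\sum_{H\in\HH(G,p,F)}\pi(H)\log\frac{m(F)}{m(H)}.
\]
\end{definition}

Note that the gain depends only on $G$, $p$ and $F$.

\begin{example}\label{ex:pg}
Suppose that the flats contained in $F$ form the lattice of subspaces of $\F_q^k$. Then $m(F)/m(H)=q^{k-1}$ for every hyperplane $H$ of $F$. So the $k$ gains in any nbc basis add up to $k(k-1)\log q=2\log m(F)$.
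\end{example}

On average, every flat comes close to this value.

\begin{proposition}\label{prop:gain}
Let $F$ be a flat of rank $k$ and let $B$ be a uniformly random nbc basis of $F$. Then
\[
  \E\sum_{p\in B}\Delta(B,p)\ \ge\ 2\log m(F)-k.
\]
\end{proposition}

\begin{proof}
Write $B=\{b_1>\dots>b_k\}$ and $G_i=\cl\{b_1,\dots,b_i\}$, so that $G_0=\emptyset$ and $G_k=F$. Put
\[
  \theta_i:=\frac{c_{b_i-1}(G_i,F)}{c_{b_i}(G_{i-1},F)}\in(0,1].
\]
We claim that
\begin{equation}\label{eq:step}
  \E\,\Delta(B,b_i)\ \ge\ \E\log\frac{m(G_i)}{m(G_{i-1})}+\E\log\frac1{\theta_i}
\end{equation}
for each $i$.

To see this, condition on $G_i=K$. This determines $p=b_i=\min K$. For a hyperplane $G$ of $K$ avoiding $p$, the number of nbc bases of $F$ with $G_{i-1}=G$ and $G_i=K$ is $m(G)\,c_{p-1}(K,F)$. By Lemma~\ref{lem:basic}\,(a), the conditional probability of $G_{i-1}=G$ is therefore $m(G)/m(K)$. Denote the corresponding value of $\theta_i$ by $\theta_G$, and the distribution from Definition~\ref{def:gain} by $\pi_G$. Lemma~\ref{lem:completions}\,(b) says that $\pi_G(H)\le\theta_G$ for all $H$.

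Now draw $G=G_{i-1}$, then draw $H$ according to $\pi_G$, and consider
\[
  R=\frac{m(H)}{m(F)}\cdot\frac{m(K)}{m(G)}\cdot\frac1{\theta_G}.
\]
Its conditional expectation satisfies
\[
  \E[R\mid G_i=K]
  =\sum_G\ \sum_{H\in\HH(G,p,F)}\frac{\pi_G(H)}{\theta_G}\cdot\frac{m(H)}{m(F)}
  \le\sum_G\ \sum_{H\in\HH(G,p,F)}\frac{m(H)}{m(F)}.
\]
If $H\in\HH(G,p,F)$, then $G\subset H\cap K\subsetneq K$ and hence $G=H\cap K$. So each hyperplane of $F$ avoiding $p$ occurs at most once in the double sum. By Lemma~\ref{lem:basic}\,(a), the sum is at most $1$. Jensen's inequality gives $\E\log R\le0$, which is \eqref{eq:step}.

When we sum \eqref{eq:step} over $i$, the first terms on the right telescope to $\log m(F)$. It remains to show that
\begin{equation}\label{eq:hazard}
  \E\sum_{i=1}^k\log\frac1{\theta_i}\ \ge\ \log m(F)-k.
\end{equation}
For $p\in[N]$, let $t_p$ be the conditional probability of $p\in B$ given $B\cap\{p+1,\dots,N\}$. If $p=b_i$, then $t_p=\theta_i$. By the chain rule and the inequality $-(1-t)\log(1-t)\le t$,
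\[
  \log m(F)=\Ent(B)=\sum_{p}\E\,h(t_p)
  \le\sum_p\E\Big[t_p\log\frac1{t_p}+t_p\Big]
  =\E\sum_{p\in B}\Big(\log\frac1{t_p}+1\Big).
\]
This proves \eqref{eq:hazard} and hence the proposition.
\end{proof}

\section{The entropy of a random flat}

For $\epsilon\in[0,1]$ and $\zeta\in\R$, we set
\[
  Z(\epsilon,\zeta):=\sum_F m(F)^{\epsilon}e^{\zeta\rk F},\qquad \Phi:=\log Z,
\]
where $F$ runs through all flats of $M$. In particular, $Z(0,0)$ is the number of flats and $Z(1,0)=\sum_F m(F)$. We choose a random flat $F$ with probability $m(F)^\epsilon e^{\zeta\rk F}/Z$ and put
\[
  u:=\E\log m(F),\qquad \rho:=\E\rk F.
\]
A direct computation gives
\begin{equation}\label{eq:thermo}
  \frac{\partial\Phi}{\partial\epsilon}=u,\qquad
  \frac{\partial\Phi}{\partial\zeta}=\rho,\qquad
  \Phi=\Ent(F)+\epsilon u+\zeta\rho.
\end{equation}
The central estimate says that this random flat cannot have a large M\"obius number without also having large entropy.

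\begin{proposition}\label{prop:entropy}
For all $\epsilon\in[0,1]$, $\zeta\in\R$ and $a\in[0,1]$, we have
\[
  \Ent(F)\ \ge\ a(1-\epsilon)(2u-\rho)+\big(h(a)-a\zeta\big)\rho.
\]
\end{proposition}

We postpone the proof and first derive the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a\in[\frac12,1]$ and put $D(\epsilon)=\epsilon+2a(1-\epsilon)\ge1$. By \eqref{eq:thermo} and Proposition~\ref{prop:entropy},
\[
  \Phi\ \ge\ D(\epsilon)\,u+\big(h(a)-a(1-\epsilon)+(1-a)\zeta\big)\rho.
\]
Let $\zeta(\epsilon)$ be a solution of the linear differential equation
\begin{equation}\label{eq:ode}
  D(\epsilon)\,\zeta'(\epsilon)=h(a)-a(1-\epsilon)+(1-a)\zeta(\epsilon).
\end{equation}
Then $f(\epsilon)=\Phi(\epsilon,\zeta(\epsilon))$ has derivative $f'=u+\zeta'\rho$, and the inequality above becomes $Df'\le f$. Hence $f(\epsilon)\exp(-\int_0^\epsilon D^{-1})$ is non-increasing, and
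\begin{equation}\label{eq:integrated}
  \Phi\big(1,\zeta(1)\big)\ \le\ \Phi\big(0,\zeta(0)\big)\cdot\exp\int_0^1\frac{d\epsilon}{D(\epsilon)}.
\end{equation}

First take $a=1$. Then $D=2-\epsilon$, so the exponential factor in \eqref{eq:integrated} is $2$. Equation \eqref{eq:ode} reads $\zeta'=-(1-\epsilon)/(2-\epsilon)$, so $\zeta(1)=\zeta(0)-1+\log2$. Starting from $\zeta(0)=\log z$, we obtain
\[
  \sum_F m(F)\Big(\frac{2z}{e}\Big)^{\rk F}\ \le\ \Big(\sum_F z^{\rk F}\Big)^2
  \qquad\text{for all } z>0.
\]
Setting $z=1$ and keeping only the term $F=[N]$ on the left gives \eqref{eq:main1}.

Now take $a=6/7$ and write $s=12-5\epsilon$. Then $D=s/7$, and the exponential factor in \eqref{eq:integrated} is $(12/7)^{7/5}=\gamma$. Put $\eta=7h(6/7)=\log(7^7/6^6)>2.87$. Equation \eqref{eq:ode} becomes $s\zeta'=\eta-6(1-\epsilon)+\zeta$, and its solution with $\zeta(0)=0$ is
\[
  \zeta(\epsilon)=(\eta+6)\Big(\frac{12}{s}\Big)^{1/5}+\frac s5-\eta-\frac{42}5.
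\]
Since $1.113^5<12/7$, we find
\[
  \zeta(1)=(\eta+6)\Big(\Big(\frac{12}7\Big)^{1/5}-1\Big)-1>8.87\cdot0.113-1>0.
\]
The function $\Phi$ is non-decreasing in $\zeta$. So \eqref{eq:integrated} yields $\Phi(1,0)\le\gamma\,\Phi(0,0)$, which is \eqref{eq:main2}.
\end{proof}

For the proof of Proposition~\ref{prop:entropy}, we need the following form of the Gibbs variational inequality.

\begin{lemma}\label{lem:gibbs}
Let $X$ and $Y$ be random variables with finitely many values, where $X\in\{0,1\}$. Let $g\ge0$ be a function with $\E\,g(Y)\le1$ and $g(Y)>0$ whenever $X=1$. Then
\[
  I(X;Y)\ \ge\ \E\big[X\log g(Y)\big],
\]
where the term in brackets is read as $0$ if $X=0$.
\end{lemma}

\begin{proof}
We may assume that $X=1$ has positive probability. Let $P$ be the law of $Y$, and $Q$ its law given $X=1$. The mutual information is the average of the relative entropies of the two conditional laws of $Y$ with respect to $P$. Both are non-negative, so
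\[
  I(X;Y)\ge\Pr(X=1)\sum_y Q(y)\log\frac{Q(y)}{P(y)}.
\]
By Jensen's inequality,
\[
  \sum_y Q(y)\log\frac{g(y)P(y)}{Q(y)}\le\log\E\,g(Y)\le0.
\]
Combining the two inequalities proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Given the random flat $F$, let $B$ be a uniformly random nbc basis of $F$. Thus an nbc set $B$ of $M$ is chosen with probability
\[
  m(\cl B)^{\epsilon-1}e^{\zeta|B|}/Z.
\]
Let $X_p$ be the indicator of $p\in B$. As $F$ is a function of $B$, the chain rule gives
\begin{equation}\label{eq:chain}
  \Ent(F)=I(B;F)=\sum_{p=1}^N I(X_p;F\mid X_{p+1},\dots,X_N).
\end{equation}

Fix $p$ and condition on a value $A$ of $B\cap\{p+1,\dots,N\}$. Then $A$ is an nbc basis of $G=\cl(A)$, and all elements of $G$ are larger than $p$. The conditional law $P$ of $F$ is supported on flats containing $G$, and it satisfies
\[
  P(F)\ \propto\ c_p(G,F)\,m(F)^{\epsilon-1}e^{\zeta\rk F}.
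\]
For a flat $F$ with $p\in F$ and $P(F)>0$, we put
\[
  g(F):=1+\sum_{H\in\HH(G,p,F)}\frac{P(H)}{P(F)}.
\]
For all other flats we put $g(F)=0$. A flat $H$ avoiding $p$ belongs to $\HH(G,p,F)$ for at most one $F$, namely $F=\cl(H\cup\{p\})$. So no flat is counted twice in $\sum_F P(F)g(F)$, and this sum is at most $1$. Moreover, $X_p=1$ implies $p\in F$. Hence Lemma~\ref{lem:gibbs} applies to $X_p$, $F$ and $g$.

Suppose that $X_p=1$, and let $\pi$ be as in Definition~\ref{def:gain}. By the formula for $P$ and Jensen's inequality,
\[
  g(F)=1+e^{-\zeta}\sum_H\pi(H)\Big(\frac{m(F)}{m(H)}\Big)^{1-\epsilon}
  \ \ge\ 1+\exp\big((1-\epsilon)\Delta(B,p)-\zeta\big).
\]
The weighted inequality of arithmetic and geometric means gives $\log(1+e^x)\ge ax+h(a)$ for all real $x$. Therefore
\[
  \log g(F)\ \ge\ a(1-\epsilon)\Delta(B,p)+h(a)-a\zeta.
\]
We insert this into Lemma~\ref{lem:gibbs}, average over $A$ and sum over $p$. By \eqref{eq:chain}, we get
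\[
  \Ent(F)\ \ge\ a(1-\epsilon)\,\E\sum_{p\in B}\Delta(B,p)+\big(h(a)-a\zeta\big)\,\E|B|.
\]
Finally, $\E|B|=\rho$. Proposition~\ref{prop:gain}, applied conditionally on $F$, shows that the expected sum of gains is at least $2u-\rho$. Since $a(1-\epsilon)\ge0$, the claim follows.
\end{proof}

\begin{remark}\label{rem:loss}
By Example~\ref{ex:pg}, the factor $2$ in Proposition~\ref{prop:gain} is optimal. The error term $-k$ is the only source of the factor $(e/2)^r$. Without it, the choice $a=1$ would allow constant $\zeta$, and the same proof would give $\sum_x|\mu(\hat0,x)|\le n^2$ for all semimodular lattices. We do not know whether the term can be removed.
\end{remark}

\section{Towards the quadratic bound}

We close with two situations in which the exponent $2$ appears without an error term.

\subsection{Supersolvable geometric lattices}

A hyperplane $S$ of a simple matroid $M$ is \emph{modular} if it meets every flat of rank two. The matroid is \emph{supersolvable} if it has rank zero or has a modular hyperplane $S$ such that $M|S$ is supersolvable. Write $n(M)$ for the number of flats of $M$. Theorem~\ref{thm:super} follows by induction on the rank from the next statement.

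\begin{proposition}
If $S$ is a modular hyperplane of a simple matroid $M$, then
\[
  \frac{m(M)}{n(M)^2}\le\frac{m(M|S)}{n(M|S)^2}.
\]
\end{proposition}

\begin{proof}
Let $C$ be the complement of $S$, let $p\in C$ and let $F$ be a flat containing $p$. Each rank two flat through $p$ contains exactly one element of $S$, so the simplification of $(M|F)/p$ is isomorphic to $M|(F\cap S)$. In particular, exactly $n(M|S)$ flats of $M$ contain $p$.

Order the ground set so that $S$ comes first. Then the nbc bases of $F$ are the unions of one element of $F\cap C$ with an nbc basis of $F\cap S$. This gives the modular factorisation (cf.\ \cite{Sta})
\begin{equation}\label{eq:modular}
  m(F)=|F\cap C|\;m(F\cap S)=|F\cap C|\;m\big((M|F)/p\big).
\end{equation}
By both parts of Lemma~\ref{lem:basic}, at least $|F\cap C|$ hyperplanes of $F$ avoid $p$. Each of them determines $F$, so $n(M)\ge\sum_{F\ni p}|F\cap C|$. The Cauchy--Schwarz inequality now yields
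\[
  n(M|S)^2\le\Big(\sum_{F\ni p}|F\cap C|\Big)\Big(\sum_{F\ni p}\frac1{|F\cap C|}\Big)
  \le n(M)\sum_{F\ni p}\frac1{|F\cap C|}.
\]
Summing over $p\in C$, we get $|C|\,n(M|S)^2\le n(M)^2$. Since $m(M)=|C|\,m(M|S)$ by \eqref{eq:modular}, the claim follows.
\end{proof}

\subsection{Arbitrary lattices on average}

For $\epsilon=\zeta=0$ and $a=1$, Proposition~\ref{prop:entropy} reads $\log n\ge 2u-\rho$. This one case holds for every lattice, and without the term $\rho$. It is a direct consequence of the determinant formula of Lindstr\"om \cite{Lin} and Wilf \cite{Wil}, and we include it only for comparison.

\begin{proposition}
Let $L$ be any lattice and $T=\{x\in L:\mu(\hat0,x)\neq0\}$. Then
\[
  \frac2{|T|}\sum_{x\in T}\log|\mu(\hat0,x)|\le\log|T|.
\]
\end{proposition}

\begin{proof}
Let $U$ be the $T\times T$ matrix with $U_{xz}=1$ if $z\le x$ and $U_{xz}=0$ otherwise. It is unitriangular for any linear extension of the order. Let $W$ be the diagonal matrix with entries $\mu(\hat0,z)$, $z\in T$. The $(x,y)$ entry of $UWU^{\top}$ is $\sum_{z\le x\wedge y}\mu(\hat0,z)$, which is $0$ or $1$. By Hadamard's inequality, $\prod_{x\in T}|\mu(\hat0,x)|=|\det UWU^\top|\le|T|^{|T|/2}$.
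\end{proof}

To pass from this average to the single value $\mu(\hat0,\hat1)$ by our method, one would need a weighted version for all $\epsilon\in[0,1]$. Our proof of such a version uses semimodularity in three places: the sum in Lemma~\ref{lem:basic}\,(a) has no cancellation, a hyperplane embeds into the contraction in Lemma~\ref{lem:basic}\,(b), and $H$ determines $G$ in the proof of Proposition~\ref{prop:gain}. We have no substitute for these facts in general lattices.

\end{document}
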